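\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spb}{s}
\DeclareMathOperator{\repart}{Re}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\phdot}{\mathord{\,\cdot\,}}

\title{A short proof of the characterisation of eventually positive
  semigroups on Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Daners, Gl\"uck and Kennedy characterised individually eventually
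  strongly positive $C_0$-semigroups on Banach lattices in terms of the
  resolvent, the leading spectral projection and the leading
  eigenvectors. We give a short and self-contained proof of their
  theorem. It uses no cyclicity theorem, no Tauberian theorem and no
  structure theory of Banach lattices, and it works for arbitrary closed
  pointed cones. We also give direct proofs of their version for
  semigroups without additional regularity and of their characterisation
  of asymptotic positivity.
\end{abstract}

{\footnotesize\noindent\textbf{Mathematics Subject Classification (2020):}
47D06, 47B65, 47A10\par
\noindent\textbf{Keywords:} Eventually positive semigroup; eventually
positive resolvent; asymptotically positive semigroup; dominant spectral
value; Perron--Frobenius theory\par}

\section{Introduction}
\label{section:introduction}

A semigroup on a function space may fail to be positive and still carry
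each positive initial value into the positive cone after some time. This
behaviour was first analysed for matrices (see e.g.~\cite{NT}) and was
later found in infinite dimensions, for instance for
Dirichlet-to-Neumann semigroups \cite{Daners}. Daners, Gl\"uck and
Kennedy characterised it by spectral conditions, first on $C(K)$-spaces
\cite{DGK1} and then on all Banach lattices \cite{DGK2}.

Our main aim is a short proof of the following result, which is
\cite[Theorem~1.1]{DGK2}. The terminology is explained in
Section~\ref{section:notation}.

\begin{theorem}
  \label{thm:main}
  Let $E$ be a complex Banach lattice and let $A$ generate a real,
  eventually differentiable $C_0$-semigroup on $E$. Assume that
  $\sigma(A)\ne\emptyset$, that $\sigma_{\per}(A)$ is a finite set of
  poles of the resolvent, and that $D(A)\subseteq E_u$ for some
  $u\in E_+$. Then the following are equivalent.
  \begin{enumerate}[\upshape (i)]
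  \item $(e^{tA})_{t\ge0}$ is individually eventually strongly positive
    with respect to $u$.
  \item $\spb(A)$ is dominant, and $R(\phdot,A)$ is individually
    eventually strongly positive with respect to $u$ at $\spb(A)$.
  \item $\spb(A)$ is dominant, and its spectral projection satisfies
    $P\gg_u0$.
  \item $\spb(A)$ is dominant, $\ker(\spb(A)I-A)=\bbC v$ for some
    $v\gg_u0$, and some strictly positive functional lies in
    $\ker(\spb(A)I-A')$.
  \end{enumerate}
\end{theorem}

The difficult implication is ``(i) $\Rightarrow$ (iii)''. In \cite{DGK2}
a positive eigenvector is imported from \cite{DGK1}, the rescaled
semigroup is shown to be bounded, and the theory of asymptotic
positivity is then invoked. That theory rests on the Tauberian theorem of
Arendt--Batty and Lyubich--V\~u, a recurrence argument, the lattice
structure of the range of a positive projection, and the cyclicity
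theorem for positive semigroups \cite[Theorem~C-III.2.10]{Nagel}. The
other implications use the representation of $E_u$ as a $C(K)$-space and
the classification of totally ordered Archimedean vector lattices.

We replace this machinery by two observations. Let $\spb(A)=0$.
\begin{enumerate}[(1)]
\item The leading Laurent coefficient $C$ of the resolvent at $0$ is
  positive and is unchanged when multiplied by $e^{tA}$. It therefore
  inherits strong positivity. In particular $C^2\ne0$, which is possible
  only if $C=P$. No bound on the semigroup has to be proved first.
\item An eigenvector for an imaginary eigenvalue has a periodic orbit.
  The vectors of a given period form a one-dimensional space, for the
  same elementary reason that $\im P$ does. Hence $0$ is dominant.
\end{enumerate}
The whole proof is contained in Sections~\ref{section:projections}
and~\ref{section:strong}. Its only spectral input consists of the
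textbook facts stated in Section~\ref{section:notation}, none of which
involves an order.

Our second aim is to treat the two companion results of \cite{DGK2} in
the same spirit. Neither is needed for Theorem~\ref{thm:main}. In
Section~\ref{section:general} we prove \cite[Theorem~5.2]{DGK2}, where no
differentiability is assumed. In Section~\ref{section:asymptotic} we
prove \cite[Theorem~1.2]{DGK2}, which reads as follows.

\begin{theorem}
  \label{thm:asymptotic}
  Let $A$ generate an eventually norm continuous $C_0$-semigroup on a
  complex Banach lattice. Assume that $\sigma(A)\ne\emptyset$ and that
  $\sigma_{\per}(A)$ is a finite set of simple poles of the resolvent.
  Then the following are equivalent.
  \begin{enumerate}
  \item[\upshape (i)] $(e^{tA})_{t\ge0}$ is individually asymptotically
    positive.
  \item[\upshape (i')] $(e^{tA})_{t\ge0}$ is uniformly asymptotically
    positive.
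  \item[\upshape (ii)] $\spb(A)$ is dominant, and $R(\phdot,A)$ is
    individually asymptotically positive at $\spb(A)$.
  \item[\upshape (ii')] $\spb(A)$ is dominant, and $R(\phdot,A)$ is
    uniformly asymptotically positive at $\spb(A)$.
  \item[\upshape (iii)] $\spb(A)$ is dominant, and its spectral
    projection is positive.
  \end{enumerate}
\end{theorem}

Several of our ingredients are known. Positivity of the leading Laurent
coefficient is a classical device, used for eventually positive
semigroups in \cite[Theorem~7.7]{DGK1} and \cite[Theorem~3.1]{DG}. The
closest precursor of (1) is the proof of \cite[Theorem~4.1]{DG}, where an
eigenvector and an eigenfunctional inherit strong positivity from the
resolvent. That proof continues by showing that the eigenspace is a
sublattice and applying a lemma of Lotz. The comparison argument behind
(2), Lemma~\ref{lem:line} below, is the classical uniqueness argument of
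Perron--Frobenius and Kre\u{\i}n--Rutman theory \cite{KR}. For related
results on general cones see \cite{GH,LJ}, and for later dominance
theorems based on cyclicity see \cite{AG}. The convergence argument
leading from (iii) to (i) and (ii) is essentially that of \cite{DGK2}.

The lecture notes \cite{AGM} give a recent account of the theory. Their
Theorem~13.1.1 assumes that $A$ has compact resolvent, so it does not
contain Theorem~\ref{thm:main}. Our comparison with these notes is
limited to that statement, and single steps below may have counterparts
there.

\section{Notation and preliminaries}
\label{section:notation}

\paragraph{Positivity}
Let $E$ be a complex Banach lattice with real part $E_\bbR$ and cone
$E_+$. By $f>0$ we mean $0\ne f\in E_+$. For $u\in E_+$ we put
\[
  E_u:=\{f\in E\colon |f|\le cu\text{ for some }c\ge0\},
\]
and $u$ is called \emph{quasi-interior} if $E_u$ is dense. We write
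$f\gg_u0$ if $f\ge\varepsilon u$ for some $\varepsilon>0$. For
$T\in\calL(E)$ we write $T\gg_u0$ if $Tf\gg_u0$ for all $f>0$. A
functional $\varphi$ is \emph{strictly positive} if $\varphi(f)>0$ for all
$f>0$. A bounded operator is \emph{real} if it leaves $E_\bbR$ invariant,
and a subspace is \emph{real} if it is spanned by its real elements.
Positive operators are real, and real operators have real kernels and
ranges.

\paragraph{Spectrum and poles}
The spectral bound of $A$ is $\spb(A):=\sup\repart\sigma(A)$, and the
peripheral spectrum is $\sigma_{\per}(A):=\sigma(A)\cap(\spb(A)+i\bbR)$.
We call $\spb(A)$ \emph{dominant} if $\sigma_{\per}(A)=\{\spb(A)\}$. In all
our theorems $\spb(A)$ is finite, and $A$ may be replaced by
$A-\spb(A)I$. Thus \emph{from now on $A$ is the generator of a
$C_0$-semigroup on $E$ and $\spb(A)=0$}.

Let $\mu$ be a pole of $R(\lambda,A)=(\lambda I-A)^{-1}$ of order $m$,
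with spectral projection $P$. Then $P$ commutes with $A$, we have
$\ker(\mu I-A)\subseteq\im P\subseteq D(A)$, and the \emph{leading
coefficient} $C$ satisfies
\begin{equation}
  \label{eq:pole}
  C:=\lim_{r\downarrow0}r^mR(\mu+r,A)=(A-\mu I)^{m-1}P\ne0,
  \qquad (A-\mu I)^mP=0,
\end{equation}
with convergence in operator norm; see \cite[Section~VIII.8]{Yosida}.
Hence $\{0\}\ne\im C\subseteq\ker(\mu I-A)$. As $C$ commutes with the
semigroup and the resolvent, it follows that
\begin{equation}
  \label{eq:absorb}
  Ce^{tA}=e^{tA}C=e^{\mu t}C,\qquad
  C\,rR(\mu+r,A)=rR(\mu+r,A)\,C=C.
\end{equation}

\paragraph{Semigroups}
The semigroup is \emph{individually eventually strongly positive with
respect to $u$} if, for each $f>0$, we have $e^{tA}f\gg_u0$ for all large
$t$. The resolvent has this property at $0$ if, for each $f>0$, we have
$R(r,A)f\gg_u0$ for all small $r>0$.

The semigroup is \emph{real} if every $e^{tA}$ is real, and
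\emph{eventually differentiable} if $e^{t_0A}E\subseteq D(A)$ for some
$t_0$. The latter implies eventual norm continuity. For an eventually
norm continuous semigroup, the growth bound equals the spectral bound and
the spectrum is bounded in every right half-plane
\cite[Corollary~IV.3.11 and Theorem~II.4.18]{EN}. For such a semigroup we
therefore have
\begin{equation}
  \label{eq:laplace}
  \sigma_{\per}(A)\ne\emptyset
  \quad\text{and}\quad
  R(\lambda,A)f=\int_0^\infty e^{-\lambda t}e^{tA}f\,dt
  \quad(f\in E,\ \repart\lambda>0).
\end{equation}
If moreover $\sigma_{\per}(A)$ consists of simple poles
$i\beta_1,\dots,i\beta_n$ with spectral projections $P_1,\dots,P_n$, then
the same two facts, applied on $\ker(P_1+\dots+P_n)$, give
\begin{equation}
  \label{eq:decay}
  \Bigl\|e^{tA}-\sum_{j=1}^n e^{i\beta_jt}P_j\Bigr\|\to0
  \qquad(t\to\infty).
\end{equation}

\section{Strongly positive projections}
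\label{section:projections}

The equivalence of (b) and (c) in the next proposition is a case of
\cite[Corollary~3.3]{DGK2}. Condition (a) is the one which eventual
positivity will supply.

\begin{proposition}
  \label{prop:projection}
  Let $0$ be a pole of $R(\phdot,A)$ of order $m$, with leading
  coefficient $C$ and spectral projection $P$. Let $u$ be quasi-interior
  with $\im P\subseteq E_u$. Then the following are equivalent, and they
  imply $m=1$.
  \begin{enumerate}[\upshape (a)]
  \item $C\ge0$, and for each $f>0$ there is $S\in\calL(E)$ with
    $CS=SC=C$ and $Sf\gg_u0$.
  \item $P\gg_u0$.
  \item $\ker A=\bbC v$ for some $v\gg_u0$, and $\ker A'$ contains a
    strictly positive functional $\varphi$.
  \end{enumerate}
\end{proposition}

We need one lemma, which will also prove dominance in the next section.

\begin{lemma}
  \label{lem:line}
  Let $V\subseteq E_u$ be a real subspace which contains a vector $v>0$.
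  If every $y>0$ in $V$ satisfies $y\gg_u0$, then $V=\bbC v$.
\end{lemma}
\begin{proof}
  Let $x\in V$ be real. Since $x\in E_u$ and $v\gg_u0$, we have
  $-av\le x\le av$ for some $a\geq0$. As $E_+$ is closed, there is a
  largest $c\in\bbR$ with $cv\le x$. If $x-cv\ne0$, then $x-cv\gg_u0$.
  Since $v\in E_u$, this gives $x-cv\ge\varepsilon v$ for some
  $\varepsilon>0$, contrary to the choice of $c$. Thus $x=cv$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:projection}]
  ``(a) $\Rightarrow$ (b)'' We have $Cu>0$, since otherwise the positive
  operator $C\neq0$ would vanish on the dense subspace $E_u$. Let $f>0$
  and choose $S$ as in (a), say with $Sf\ge\varepsilon u$. Then
  \[
    Cf=CSf\ge\varepsilon Cu>0.
  \]
  We may therefore apply (a) to the vector $Cf$, and we obtain an
  operator $\tilde S$ with $Cf=\tilde SCf\gg_u0$. So $C\gg_u0$, and in
  particular $C^2\ne0$. By \eqref{eq:pole}, $C^2=A^{2m-2}P$ vanishes
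  whenever $m\ge2$. Hence $m=1$ and $P=C\gg_u0$.

  ``(b) $\Rightarrow$ (c)'' Lemma~\ref{lem:line} applies to $V=\im P$ and
  $v=Pu\gg_u0$. As $\{0\}\ne\ker A\subseteq\im P$, we get
  $\ker A=\im P=\bbC v$. So $Pf=\varphi(f)v$ with a strictly positive
  $\varphi\in E'$. For $f\in D(A)$ we have $PAf=APf=0$, which shows that
  $\varphi\in\ker A'$.

  ``(c) $\Rightarrow$ (a)'' Scale $\varphi$ so that $\varphi(v)=1$. For
  $f\in E$ we have $Cf\in\bbC v$ and $\varphi(rR(r,A)f)=\varphi(f)$, whence
  \[
    Cf=\varphi(Cf)v=\lim_{r\downarrow0}r^{m-1}\varphi(f)v.
  \]
  As $C\ne0$, it follows that $m=1$ and $C=P=\varphi(\phdot)v$. Thus (a)
  holds with $S=P$.
\end{proof}

\section{Eventually strongly positive semigroups and resolvents}
\label{section:strong}

To pass from convergence to eventual positivity we use the following
consequence of Baire's theorem.

\begin{lemma}
  \label{lem:open}
  Let $T\in\calL(E)$ be real with $TE\subseteq E_u$. Then
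  $\{g\in E_\bbR\colon Tg\gg_u0\}$ is open in $E_\bbR$.
\end{lemma}
\begin{proof}
  The closed, convex and symmetric sets $\{h\in E\colon|Th|\le nu\}$,
  $n=1,2,\dots$, cover $E$, so one of them is a neighbourhood of $0$.
  Hence $|Th|\le M\|h\|u$ for some $M$ and all $h$. If
  $Tg\ge\varepsilon u$ and $h$ is real, then
  $T(g+h)\ge(\varepsilon-M\|h\|)u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Since $D(A)\subseteq E_u$, the vector $u$ is quasi-interior, $E_u$
  contains the range of the spectral projection of any pole, and
  $e^{t_0A}E\subseteq E_u$ for some $t_0$. In particular,
  Proposition~\ref{prop:projection} gives
  ``(iii) $\Leftrightarrow$ (iv)''.

  ``(i) $\Rightarrow$ (iii)'' Let $m$ be the largest order of a peripheral
  pole, and put
  \[
    C_\beta:=\lim_{r\downarrow0}r^mR(i\beta+r,A)\qquad(\beta\in\bbR).
  \]
  This is the leading coefficient at $i\beta$ if $i\beta$ is a pole of
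  order $m$, and it is zero otherwise. Given $f\ge0$, choose $t$ such that
  the whole orbit of $g:=e^{tA}f$ is positive. By \eqref{eq:laplace} we
  have $|R(i\beta+r,A)g|\le R(r,A)g$ for all $r>0$. Multiplying by $r^m$,
  letting $r\downarrow0$ and using \eqref{eq:absorb}, we obtain
  \[
    |C_\beta f|\le C_0f .
  \]
  Some $C_\beta$ is non-zero, so $C_0$ is positive and non-zero. Hence $0$
  is a pole with leading coefficient $C_0$, and
  Proposition~\ref{prop:projection}(a) holds with $S=e^{tA}$ for large $t$
  depending on $f$. Therefore $P\gg_u0$, and $v:=Pu>0$ lies in $\ker A$.

  Suppose that $i\beta\in\sigma(A)$ with $\beta\in\bbR\setminus\{0\}$. As a
  pole, $i\beta$ has an eigenvector $z$. Put $\tau:=2\pi/|\beta|$. The real
  subspace $V:=\ker(I-e^{\tau A})$ contains $v$ and $z$. Each $y\in V$
  satisfies $y=e^{n\tau A}y$ for all positive integers $n$. Taking $n$
  large, we see that $y\in E_u$, and that $y\gg_u0$ if $y>0$. By
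  Lemma~\ref{lem:line}, $z\in\bbC v\subseteq\ker A$, which is absurd. So
  $0$ is dominant.

  ``(ii) $\Rightarrow$ (iii)'' The leading coefficient
  $C=\lim_{r\downarrow0}r^mR(r,A)$ at $0$ is positive. By
  \eqref{eq:absorb}, Proposition~\ref{prop:projection}(a) holds with
  $S=rR(r,A)$ for small $r>0$ depending on $f$.

  ``(iii) $\Rightarrow$ (i) and (ii)'' By
  Proposition~\ref{prop:projection} the pole $0$ is simple. Let $f>0$ and
  write
  \[
    e^{tA}f=e^{t_0A}\bigl[e^{(t-t_0)A}f\bigr],\qquad
    rR(r,A)f=R(1,A)\bigl[rf+(1-r)\,rR(r,A)f\bigr].
  \]
  By \eqref{eq:decay} and \eqref{eq:pole}, the real vectors in brackets
  tend to $Pf$ as $t\to\infty$ and as $r\downarrow0$, respectively. Both
  $e^{t_0A}$ and $R(1,A)$ are real, map $E$ into $E_u$ and fix
  $Pf\gg_u0$. Now Lemma~\ref{lem:open} yields (i) and (ii).
\end{proof}

\begin{remark}
  The lattice operations entered only through inequalities of the form
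  $|z|\le w$. Such an inequality means that $\repart(e^{i\theta}z)\le w$
  for all $\theta\in\bbR$. With this as the definition,
  Theorem~\ref{thm:main} and its proof hold in the complexification of any
  real Banach space ordered by a closed convex cone $E_+$ with
  $E_+\cap(-E_+)=\{0\}$. The span of $E_+$ is then dense because it
  contains $D(A)$. This is enough to ensure that positive operators are
  real and that no non-zero bounded operator vanishes on $E_+$.
\end{remark}

\section{Semigroups without additional regularity}
\label{section:general}

The same argument proves \cite[Theorem~5.2]{DGK2}, which we state with our
normalisation $\spb(A)=0$.

\begin{theorem}
  \label{thm:general}
  Let $(e^{tA})_{t\ge0}$ be real, and let $\sigma_{\per}(A)$ be a finite,
  possibly empty, set of poles of the resolvent. Let $u$ be quasi-interior
  with $e^{t_0A}E\subseteq E_u$ for some $t_0\ge0$. Then the following are
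  equivalent.
  \begin{enumerate}[\upshape (i)]
  \item The semigroup is individually eventually strongly positive with
    respect to $u$.
  \item The semigroup is bounded, $0$ is dominant, and its spectral
    projection satisfies $P\gg_u0$.
  \item As $t\to\infty$, $e^{tA}$ converges strongly to an operator
    $Q\gg_u0$.
  \end{enumerate}
  In this case $Q=P$.
\end{theorem}

We only need substitutes for \eqref{eq:laplace} and \eqref{eq:decay}. Both
are known, and we include their proofs for completeness. The first is from
\cite[Section~7]{DGK1}; we adapt the classical argument for positive
semigroups, cf.~\cite[Theorem~C-III.1.2]{Nagel}.

\begin{lemma}
  \label{lem:landau}
  If for each $f\ge0$ we have $e^{tA}f\ge0$ for all large $t$, then
  \eqref{eq:laplace} holds with an improper integral.
\end{lemma}
\begin{proof}
  Let $a:=\sup(\sigma(A)\cap\bbR)\in[-\infty,0]$, and let $K$ be the closed
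  convex cone of all vectors whose whole orbit is positive. It is
  invariant under the semigroup, hence under $R(r,A)$ for large $r$. The
  inclusion $R(r,A)K\subseteq K$ is stable under limits in $(a,\infty)$,
  and it passes from $r$ to all slightly smaller numbers because
  $R(r-\varepsilon,A)=\sum_{n\ge0}\varepsilon^nR(r,A)^{n+1}$. So it holds
  for all $r>a$. For $g\in K$ and $r>a$ we deduce that
  \[
    \int_0^t e^{-rs}e^{sA}g\,ds=R(r,A)g-e^{-rt}e^{tA}R(r,A)g\le R(r,A)g.
  \]
  If $\repart\lambda>r$ and $0\le t\le t'$, this gives
  \[
    \Bigl|\int_t^{t'}e^{-\lambda s}e^{sA}g\,ds\Bigr|
    \le e^{-(\repart\lambda-r)t}R(r,A)g.
  \]
  The orbit of every $f\ge0$ enters $K$, so the integral in
  \eqref{eq:laplace} converges for all $f\in E$ whenever
  $\repart\lambda>a$. Convergence for all $f$ implies that
  $\lambda\notin\sigma(A)$ and that the integral equals $R(\lambda,A)f$
  \cite[Theorem~II.1.10(i)]{EN}. Thus $a=\spb(A)=0$, and $0\in\sigma(A)$
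  because the spectrum is closed.
\end{proof}

The second is Ingham's theorem \cite{Ingham}, with its usual Fourier
analytic proof; compare \cite{CS}.

\begin{lemma}
  \label{lem:ingham}
  If $B$ generates a bounded $C_0$-semigroup on a complex Banach space and
  $\sigma(B)\cap i\bbR=\emptyset$, then $e^{tB}\to0$ strongly as
  $t\to\infty$.
\end{lemma}
\begin{proof}
  Let $k_n(t)=\frac1{2\pi}\int_{-n}^n(1-|\xi|/n)e^{i\xi t}\,d\xi$ be the
  Fej\'er kernel. For $r>0$, Fubini's theorem gives
  \[
    \int_0^\infty k_n(t-s)e^{-rs}e^{sB}f\,ds
    =\frac1{2\pi}\int_{-n}^n\Bigl(1-\frac{|\xi|}n\Bigr)
    e^{i\xi t}R(r+i\xi,B)f\,d\xi .
  \]
  Letting $r\downarrow0$, we see that this also holds for $r=0$, the case
  we now consider. For fixed $n$, the right side tends to $0$ as
  $t\to\infty$ by the Riemann--Lebesgue lemma. As $n\to\infty$, the left
  side tends to $e^{tB}f$ uniformly in $t\ge1$, because the orbit is
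  bounded and uniformly continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  ``(i) $\Rightarrow$ (ii)'' The operator $e^{t_0A}$ is invertible on the
  range of the spectral projection of any pole, so this range lies in
  $E_u$. Together with Lemma~\ref{lem:landau}, we thus have all that was
  used to prove ``(i) $\Rightarrow$ (iii)'' in Theorem~\ref{thm:main}. Hence
  $0$ is dominant, $P\gg_u0$, and $v:=Pu\gg_u0$ is fixed by the semigroup.
  For real $f$ choose $c$ with $cv\pm e^{t_0A}f\ge0$. By (i) we have
  $cv\pm e^{tA}f\ge0$ for all large $t$. So every orbit is bounded, and
  the uniform boundedness principle applies.

  ``(ii) $\Rightarrow$ (iii)'' Since the semigroup is bounded, so is
  $rR(r,A)$ for $r>0$. Hence the pole $0$ is simple and $e^{tA}P=P$.
  Lemma~\ref{lem:ingham}, applied on $\ker P$, shows that $e^{tA}\to P$
  strongly.

  ``(iii) $\Rightarrow$ (i)'' For $f>0$ we have $e^{(t-t_0)A}f\to Qf$ and
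  $e^{t_0A}Qf=Qf\gg_u0$. Apply Lemma~\ref{lem:open} to $T=e^{t_0A}$.
\end{proof}

\section{Asymptotically positive semigroups}
\label{section:asymptotic}

Recall that $\spb(A)=0$. A bounded semigroup is \emph{individually
asymptotically positive} if $\dist(e^{tA}f,E_+)\to0$ as $t\to\infty$ for
each $f\ge0$. It is \emph{uniformly asymptotically positive} if the
convergence is uniform over all $f\ge0$ with $\|f\|\le1$. If $0$ is a simple
pole, the corresponding notions for the resolvent are defined in the same
way, using $rR(r,A)f$ as $r\downarrow0$.

Without strong positivity, Lemma~\ref{lem:line} is not available. The next
lemma takes its place, and again makes the cyclicity theorem unnecessary.

\begin{lemma}
  \label{lem:group}
  Let $P_1,\dots,P_n\in\calL(E)$ be non-zero projections with $P_jP_k=0$
  for $j\ne k$, and let $\beta_1,\dots,\beta_n\in\bbR$. If
  $U_t:=\sum_je^{i\beta_jt}P_j$ is positive for every $t\in\bbR$, then all
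  $\beta_j$ are zero.
\end{lemma}
\begin{proof}
  Note that $U_sU_t=U_{s+t}$. Let $\beta_k$ have the largest modulus,
  suppose that $\beta_k\ne0$, and put $\tau:=\pi/\beta_k$. Take
  $0\ne x+iy\in\im P_k$ with $x,y$ real. Since $U_t$ is real and multiplies
  $x+iy$ by $e^{i\beta_kt}$, we have
  \[
    U_{\pm\tau}x=-x,\qquad U_{\tau/2}y=x,\qquad
    \sqrt2\,U_{\pm\tau/4}x=x\mp y.
  \]
  The first identity gives $|x|\le U_{\pm\tau}|x|$, so
  $U_0|x|\le U_\tau|x|\le U_0|x|$. Hence
  $(e^{i\beta_j\tau}-1)P_j|x|=0$ for all $j$. As $|\beta_j\tau|\le\pi$, we
  get $P_j|x|=0$ whenever $\beta_j\ne0$. Thus $w:=U_t|x|\ge0$ does not
  depend on $t$.

  The second identity gives $|x|\le U_{\tau/2}|y|$, so $w\le U_0|y|$. The
  third gives
  \[
    |x|+|y|=|x+y|\vee|x-y|\le\sqrt2\,w.
  \]
  Applying $U_0$ we find $2w\le\sqrt2\,w$. So $w=0$ and $x=y=0$, a
  contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
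  By \eqref{eq:decay} the semigroup is bounded. If $0$ is dominant, then
  $e^{tA}\to P$ and $rR(r,A)\to P$ in operator norm, so each of the four
  asymptotic positivity properties is equivalent to $P\ge0$. It therefore
  suffices to show that (i) implies dominance.

  Let $U_t$, $t\in\bbR$, be the sum in \eqref{eq:decay}. By compactness
  there are integers $n_k$ with $t_k:=n_{k+1}-n_k\to\infty$ such that
  $e^{i\beta_jn_k}$ converges for every $j$. Then $e^{i\beta_jt_k}\to1$.
  For $f\ge0$ and $t\in\bbR$, (i) and \eqref{eq:decay} now give
  \[
    U_tf=\lim_{k\to\infty}U_{t+t_k}f
    =\lim_{k\to\infty}e^{(t+t_k)A}f\in E_+ .
  \]
  By Lemma~\ref{lem:group}, the non-empty set $\sigma_{\per}(A)$ equals
  $\{0\}$.
\end{proof}

\section{An open problem}

Lemma~\ref{lem:line} excludes non-real peripheral \emph{eigenvalues}, but it
says nothing about other kinds of spectral values. We do not know the
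answer to the following question; see \cite{AG} for related results on
uniformly eventually positive semigroups.
\begin{quote}
  \slshape In Theorem~\ref{thm:general}, does {\upshape(i)} still imply
  dominance if $\spb(A)$ is assumed to be a pole, but nothing is assumed
  about the rest of the peripheral spectrum?
\end{quote}

\begin{thebibliography}{99}
\small
\bibitem{AG} S.~Arora and J.~Gl\"uck, \emph{Spectrum and convergence of
  eventually positive operator semigroups}, Semigroup Forum \textbf{103}
  (2021), 791--811.

\bibitem{AGM} S.~Arora, J.~Gl\"uck and J.~Mui, \emph{Eventual Positivity},
  lecture notes of the 29th Internet Seminar, 2025/26.

\bibitem{CS} R.~Chill and D.~Seifert, \emph{Quantified versions of Ingham's
  theorem}, Bull. Lond. Math. Soc. \textbf{48} (2016), 519--532.

\bibitem{Daners} D.~Daners, \emph{Non-positivity of the semigroup generated
  by the Dirichlet-to-Neumann operator}, Positivity \textbf{18} (2014),
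  235--256.

\bibitem{DG} D.~Daners and J.~Gl\"uck, \emph{The role of domination and
  smoothing conditions in the theory of eventually positive semigroups},
  Bull. Aust. Math. Soc. \textbf{96} (2017), 286--298.

\bibitem{DGK1} D.~Daners, J.~Gl\"uck and J.~B. Kennedy, \emph{Eventually
  positive semigroups of linear operators}, J. Math. Anal. Appl.
  \textbf{433} (2016), 1561--1593.

\bibitem{DGK2} D.~Daners, J.~Gl\"uck and J.~B. Kennedy, \emph{Eventually and
  asymptotically positive semigroups on Banach lattices}, J. Differential
  Equations \textbf{261} (2016), 2607--2649.

\bibitem{EN} K.-J. Engel and R.~Nagel, \emph{One-parameter semigroups for
  linear evolution equations}, Graduate Texts in Mathematics, vol.~194,
  Springer, New York, 2000.

\bibitem{GH} J.~Gl\"uck and J.~H\"olz, \emph{Eventual cone invariance
  revisited}, arXiv:2303.07809.

\bibitem{Ingham} A.~E. Ingham, \emph{On Wiener's method in Tauberian
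  theorems}, Proc. London Math. Soc. (2) \textbf{38} (1935), 458--480.

\bibitem{KR} M.~G. Kre\u{\i}n and M.~A. Rutman, \emph{Linear operators
  leaving invariant a cone in a Banach space}, Uspekhi Mat. Nauk \textbf{3}
  (1948), no.~1, 3--95.

\bibitem{LJ} D.~Li and M.~Jia, \emph{A dynamical approach to the
  Perron--Frobenius theory and generalized Krein--Rutman type theorems},
  arXiv:1803.02060.

\bibitem{Nagel} R.~Nagel (ed.), \emph{One-parameter semigroups of positive
  operators}, Lecture Notes in Mathematics, vol.~1184, Springer, Berlin,
  1986.

\bibitem{NT} D.~Noutsos and M.~J. Tsatsomeros, \emph{Reachability and
  holdability of nonnegative states}, SIAM J. Matrix Anal. Appl. \textbf{30}
  (2008), 700--712.

\bibitem{Yosida} K.~Yosida, \emph{Functional analysis}, 6th ed., Springer,
  Berlin, 1980.
\end{thebibliography}

\end{document}
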